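\documentclass[11pt]{article}
\usepackage[text={16.5cm,23.5cm}]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Lemma~\ref{lem:geodesic}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Hereditarily connected-domishold graphs via shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is connected-domishold if one linear inequality with non-negative
coefficients distinguishes its connected dominating sets from all other vertex
sets. Chiarelli and Milani\v c characterized the graphs whose induced subgraphs
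all have this property, both by their minimal cutsets and by forbidden induced
subgraphs. Their proof rests on a long analysis of the ways in which two diamonds
can lie in a chordal graph. We give a short, self-contained proof of the full
theorem. It replaces that analysis with one metric fact: in a connected chordal
graph without the forbidden subgraphs, every shortest path has at most one internal
vertex that is not a cut vertex. The separating weights are given by a closed formula.

\medskip
\noindent{\bf Math.~Subj.~Class.}~(2020): 05C69, 05C75, 05C65, 05C12
\end{abstract}

\section{Introduction}

\subsection{Background}

Several graph classes are defined by asking that a natural family of vertex sets be
the set of binary solutions of a single linear inequality. Independent sets lead in
this way to threshold graphs~\cite{CH}, dominating sets to domishold
graphs~\cite{BH}, and total dominating sets to total domishold graphs~\cite{CMtotal}.
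A common treatment of such classes in the language of hypergraphs is discussed
in~\cite{BGMgraphs}.

Chiarelli and Milani\v c~\cite{CM} studied the class arising from connected
dominating sets. It is not closed under vertex deletion, and their main
result~\cite[Theorem~5.4]{CM} gives four descriptions of its largest hereditary
subclass. Three of them concern the hypergraph of minimal cutsets, and the fourth
is a list of forbidden induced subgraphs.

\subsection{Aims and motivation}

Our aim is to simplify the proof of that theorem. The hard step is to find a
forbidden subgraph in a chordal graph having two minimal cutsets, each with at least
two vertices outside the other. In~\cite{CM}, a minimal counterexample argument and
a result of Kumar and Veni Madhavan~\cite{KV} turn the two cutsets into two induced
diamonds. The \emph{Diamond Lemma}~\cite[Lemma~5.3]{CM} then deals with all possible
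overlaps of the diamonds and all possible edges and paths between them. Its proof
takes an auxiliary lemma, fourteen claims, and a further extremal argument. We know
of no shorter proof in the literature.

We look for the forbidden subgraph on two shortest paths with the same ends. There,
two vertices whose distances from the initial vertex differ by at least two are
automatically distinct and non-adjacent, so the case analysis does not arise.

\subsection{The definition}

A set $D$ of vertices of a graph $G$ is a \emph{connected dominating set}
(\emph{CD set}) if $G[D]$ is connected and each vertex outside $D$ has a neighbor in
$D$. Given vertex weights $w$, we write $w(D)=\sum_{v\in D}w(v)$.

\begin{definition}[Chiarelli and Milani\v c~\cite{CM}]
A \emph{CD structure} of a graph $G=(V,E)$ is a pair $(w,t)$, with
$w:V\to\mathbb{R}_{\ge0}$ and $t\ge0$, such that the CD sets of $G$ are exactly the
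sets $D\subseteq V$ with $w(D)\ge t$. A graph is \emph{connected-domishold} if it has
a CD structure, and \emph{hereditarily connected-domishold} if all its induced
subgraphs have one.
\end{definition}

\subsection{Overview of results}

The characterization is stated below as Theorem~\ref{thm:main}. Our proof differs
from the original one in two places.

\begin{enumerate}[1)]
\item {\bf Explicit weights.}

The original proof invokes the fact that $1$-Sperner hypergraphs are threshold. This
was derived in~\cite{CMtotal} from the asummability criterion of Chow and Elgot, and
by Boros, Gurvich, and Milani\v c~\cite{BGM} from a decomposition theorem. We write
down suitable weights directly (Lemma~\ref{lem:weights}).

\item {\bf Shortest paths in place of diamonds.}

The main simplification is the Geodesic Lemma (Lemma~\ref{lem:geodesic}), proved by
two short claims. It replaces the Diamond Lemma, the minimal counterexample
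argument, and the result from~\cite{KV}.
\end{enumerate}

The remaining, routine implications are proved essentially as in~\cite{CM}. We
include proofs of all the known facts that we use, so the citations serve only to
give credit.

\medskip
\noindent{\bf Structure of the paper.} Section~\ref{sec:prelim} contains the
terminology and the basic facts. Section~\ref{sec:hyp} gives the implications that
hold for every graph. The theorem is proved in Section~\ref{sec:main} from the
Geodesic Lemma, and the lemma itself in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and simple and have at least one vertex. We write $N(v)$ for the
set of neighbors of $v$ and $d(u,v)$ for the distance between $u$ and $v$. A
\emph{geodesic} is a path $(p_0,\dots,p_k)$ with $d(p_0,p_k)=k$. It satisfies
$d(p_0,p_i)=i$ for all $i$, and its \emph{internal} vertices are
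$p_1,\dots,p_{k-1}$. A set $S\subseteq V(G)$ is a \emph{cutset} if $G-S$ has at
least two components, and a \emph{minimal cutset} if, in addition, no proper subset
of $S$ is a cutset. A vertex $v$ of a connected graph is a \emph{cut vertex} if
$\{v\}$ is a cutset.

\begin{proposition}[Kant\'e et al.~\cite{KLMN}]\label{prop:cd}
The CD sets of a non-complete graph $G$ are exactly the vertex sets meeting all
minimal cutsets of $G$.
\end{proposition}

\begin{proof}
If a CD set $D$ is disjoint from $S$, then $D$ is a CD set of $G-S$, so $S$ is not a
cutset. If $D$ is not a CD set, then some $U\supseteq D$ induces a disconnected
graph: take two non-adjacent vertices if $D=\emptyset$, and otherwise take $D$ itself
or $D$ together with an undominated vertex. Any minimal cutset contained in the
cutset $V(G)\setminus U$ misses $D$.
\end{proof}

A graph is \emph{chordal} if all its induced cycles are triangles. We need three
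standard properties of these graphs. The first is due to Dirac~\cite{Dirac}, for the
second see Chang and Nemhauser~\cite{CN}, and the third is folklore.

\begin{lemma}\label{lem:chordal}
Let $G$ be a connected chordal graph.
\begin{enumerate}[(a)]
\item Every minimal cutset $S$ of $G$ is a clique.
\item If $(p_0,\dots,p_k)$ and $(q_0,\dots,q_k)$ are geodesics with $p_0=q_0$ and
$p_k=q_k$, and if $p_i\ne q_i$, then $p_i$ and $q_i$ are adjacent.
\item If $v$ is not a cut vertex, then any two neighbors of $v$ are joined by a path
in $G[N(v)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ and $B$ be disjoint sets inducing connected subgraphs, with no edge between
them. Two vertices outside $A\cup B$ that each have neighbors in both sets must be
adjacent. Otherwise, a shortest path joining them through $A$ and a shortest one
through $B$ would form an induced cycle of length at least four. For~(a), apply this
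to two components of $G-S$; each $s\in S$ has neighbors in both, as
$S\setminus\{s\}$ is not a cutset. For~(b), apply it to $A=\{p_h,q_h:h<i\}$ and
$B=\{p_h,q_h:h>i\}$.

If (c) fails, take a shortest path among all paths of $G-v$ joining two different
components of $G[N(v)]$. It is induced, has length at least two, and has no internal
vertex in $N(v)$. Together with $v$ it forms an induced cycle of length at least
four, a contradiction.
\end{proof}

\subsection{Hypergraphs}

Let $\mathcal{H}=(V,E)$ be a \emph{hypergraph}, that is, a finite non-empty set $V$
with a family $E$ of subsets, its \emph{hyperedges}. A subset of $V$ is
\emph{dependent} if it contains a hyperedge, \emph{independent} if it does not, and a
\emph{transversal} if it meets every hyperedge. The hypergraph is
\begin{itemize}
\item \emph{$1$-Sperner} if $\min\{|e\setminus f|,|f\setminus e|\}=1$ for all
distinct $e,f\in E$;
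\item \emph{threshold} if, for some $w:V\to\mathbb{R}_{\ge0}$ and $t\in\mathbb{R}$,
the independent sets are exactly the sets $X$ with $w(X)\le t$;\footnote{This forces
$t\ge0$, as required in~\cite{CM}, unless $\emptyset$ is a hyperedge. For us the
exception occurs only for the cutset hypergraphs of disconnected graphs, which are
treated as threshold in~\cite[Proposition~3.4]{CM} as well.}
\item \emph{$2$-asummable} if there are no dependent sets $A_1,A_2$ and independent
sets $B_1,B_2$ (repetitions allowed) whose characteristic vectors satisfy
$\chi^{A_1}+\chi^{A_2}=\chi^{B_1}+\chi^{B_2}$.
\end{itemize}

The next lemma is an explicit form of the thresholdness of $1$-Sperner
hypergraphs~\cite{CMtotal,BGM}. Like the argument in~\cite{CMtotal}, it uses only
that $|e\setminus f|\le1$ whenever $|e|\le|f|$.

\begin{lemma}\label{lem:weights}
Let $\mathcal{H}$ be a $1$-Sperner hypergraph with $n$ vertices and hyperedges
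$e_1,\dots,e_m$, where $|e_1|\ge\dots\ge|e_m|$. Put
\[
w(v)=\sum_{i\,:\,v\in e_i}n^{i-1}\qquad\text{and}\qquad t=\sum_{i=1}^m n^{i-1}.
\]
Then a vertex set $D$ is a transversal if and only if $w(D)\ge t$.
\end{lemma}

\begin{proof}
We have $w(D)-t=\sum_{i}n^{i-1}(|D\cap e_i|-1)$, which is non-negative if $D$ is a
transversal. If $D$ misses some $e_j$, then $|D\cap e_i|\le|e_i\setminus e_j|\le1$
for all $i>j$, and so
\[
w(D)-t\le(n-1)\sum_{i<j}n^{i-1}-n^{j-1}=-1.\qedhere
\]
\end{proof}

\section{Connected-domishold graphs via cutset hypergraphs}\label{sec:hyp}

The minimal cutsets of a graph $G$ are the hyperedges of a hypergraph on $V(G)$,
called the \emph{cutset hypergraph} and denoted by $\C(G)$. The following
implications appear in~\cite[Section~3]{CM}.

\begin{proposition}\label{prop:chain}
For a graph $G=(V,E)$, each of the following statements implies the next:
$\C(G)$ is $1$-Sperner; $G$ is connected-domishold; $\C(G)$ is threshold; $\C(G)$ is
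$2$-asummable.
\end{proposition}

\begin{proof}
If $G$ is complete, then all four hold, since $\C(G)$ has no hyperedges and the CD
sets are the sets $D$ with $|D|\ge1$. Otherwise, the CD sets are the transversals of
$\C(G)$ by Proposition~\ref{prop:cd}, and Lemma~\ref{lem:weights} gives the first
implication. A set $X$ is independent in $\C(G)$ exactly when $V\setminus X$ is a
transversal. Given a CD structure $(w,t)$, this says that $w(X)\le w(V)-t$, which
proves the second implication. Finally, in a threshold hypergraph two dependent sets
have larger total weight than two independent sets, which proves the third.
\end{proof}

\section{The hereditary case}\label{sec:main}

Each of the forbidden chordal graphs from~\cite{CM} is built from two disjoint
triangles $\{u,a,a'\}$ and $\{v,b,b'\}$; see Fig.~\ref{fig:forbidden}. Adding the
edges $ab$, $a'b'$, and $a'b$ gives $F_1$, and adding $ab'$ as well gives $F_2$. For
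$i\ge1$, adding instead a path $(z_1,\dots,z_i)$ on new vertices and the edges
$az_1$, $a'z_1$, $z_ib$, $z_ib'$ gives $H_i$. Let $\F=\{F_1,F_2,H_1,H_2,\dots\}$. A
graph is \emph{$\F$-free} if none of its induced subgraphs is isomorphic to a graph
in $\F$.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.85,
  vx/.style={circle,fill,inner sep=1.5pt},every label/.style={font=\small}]
\begin{scope}
\node[vx,label=above:$u$] (u) at (0,0) {};
\node[vx,label=above:$a$] (a) at (1,.6) {};
\node[vx,label=below:$a'$] (aa) at (1,-.6) {};
\node[vx,label=above:$b$] (b) at (2.2,.6) {};
\node[vx,label=below:$b'$] (bb) at (2.2,-.6) {};
\node[vx,label=above:$v$] (v) at (3.2,0) {};
\draw (u)--(a)--(aa)--(u) (v)--(b)--(bb)--(v) (a)--(b)--(aa)--(bb);
\node at (1.6,-1.7) {$F_1$};
\end{scope}
\begin{scope}[xshift=4.6cm]
\node[vx,label=above:$u$] (u) at (0,0) {};
\node[vx,label=above:$a$] (a) at (1,.6) {};
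\node[vx,label=below:$a'$] (aa) at (1,-.6) {};
\node[vx,label=above:$b$] (b) at (2.2,.6) {};
\node[vx,label=below:$b'$] (bb) at (2.2,-.6) {};
\node[vx,label=above:$v$] (v) at (3.2,0) {};
\draw (u)--(a)--(aa)--(u) (v)--(b)--(bb)--(v) (a)--(b)--(aa)--(bb)--(a);
\node at (1.6,-1.7) {$F_2$};
\end{scope}
\begin{scope}[xshift=9.2cm]
\node[vx,label=above:$u$] (u) at (0,0) {};
\node[vx,label=above:$a$] (a) at (1,.6) {};
\node[vx,label=below:$a'$] (aa) at (1,-.6) {};
\node[vx,label=above:$z_1$] (z) at (2,0) {};
\node[vx,label=above:$z_i$] (zz) at (4,0) {};
\node[vx,label=above:$b$] (b) at (5,.6) {};
\node[vx,label=below:$b'$] (bb) at (5,-.6) {};
\node[vx,label=above:$v$] (v) at (6,0) {};
\draw (u)--(a)--(aa)--(u) (v)--(b)--(bb)--(v) (a)--(z)--(aa) (b)--(zz)--(bb);
\draw (z)--(2.55,0) (3.45,0)--(zz);
\node at (3,0) {$\cdots$};
\node at (3,-1.7) {$H_i$};
\end{scope}
\end{tikzpicture}
\caption{The members of $\F$.}\label{fig:forbidden}
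\end{figure}

The exclusion of these graphs is used only through the following lemma, which is
proved in Section~\ref{sec:proof}.

\begin{lemma}[Geodesic Lemma]\label{lem:geodesic}
In a connected $\F$-free chordal graph $G$, every geodesic has at most one internal
vertex that is not a cut vertex of $G$.
\end{lemma}

\begin{theorem}[Chiarelli and Milani\v c~\cite{CM}]\label{thm:main}
The following conditions on a graph $G$ are equivalent.
\begin{enumerate}
\item $G$ is hereditarily connected-domishold.
\item $\C(G')$ is $1$-Sperner for all induced subgraphs $G'$ of $G$.
\item $\C(G')$ is threshold for all induced subgraphs $G'$ of $G$.
\item $\C(G')$ is $2$-asummable for all induced subgraphs $G'$ of $G$.
\item $G$ is chordal and $\F$-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:chain}, applied to each induced subgraph, gives
$2\Rightarrow1\Rightarrow3\Rightarrow4$.

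\smallskip
$4\Rightarrow5$. Let $F$ be a member of $\F$, labeled as above, or a cycle of length
at least four with consecutive vertices $a,b,a',b'$. The sets $\{a,a'\}$ and
$\{b,b'\}$ are cutsets of $F$, hence dependent in $\C(F)$. The complement of each of
$\{a,b\}$ and $\{a',b'\}$ induces a dominating path, so these two sets are
independent in $\C(F)$ by Proposition~\ref{prop:cd}. Thus $\C(F)$ is not
$2$-asummable, and $F$ is not an induced subgraph of $G$.

\smallskip
$5\Rightarrow2$. Condition~5 passes to induced subgraphs, so it is enough to show
that $\C(G)$ is $1$-Sperner. Suppose it is not. As no minimal cutset contains
another, there are minimal cutsets $S$ and $T$ with $|S\setminus T|\ge2$ and
$|T\setminus S|\ge2$. Following~\cite{CM}, we delete $Z=S\cap T$. A set
$W\subseteq V(G)\setminus Z$ is a cutset of $G-Z$ exactly when $W\cup Z$ is a cutset
of $G$, so $S\setminus Z$ and $T\setminus Z$ are minimal cutsets of $G-Z$. We may
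therefore assume that $S$ and $T$ are disjoint, each of size at least two. Their
minimality then implies that $G$ is connected and that $S\cup T$ contains no cut
vertex.

By Lemma~\ref{lem:chordal}(a), both $S$ and $T$ are cliques. Hence $G-S$ has a
component, with vertex set $X$, that misses $T$, and $G-T$ has a component, with
vertex set $Y$, that misses $S$. Choose $x\in X$ and $y\in Y$; neither lies in
$S\cup T$. The set $X\cup S$ induces a connected subgraph and misses $T$, so it lies
in one component of $G-T$. That component contains $S$ and so differs from $G[Y]$.
Thus every $x,y$-path meets $T$, and by symmetry it also meets $S$. A geodesic from
$x$ to $y$ therefore has two internal vertices that are not cut vertices,
contradicting Lemma~\ref{lem:geodesic}.
\end{proof}

The proof of $5\Rightarrow2$ used only chordality and the conclusion of
Lemma~\ref{lem:geodesic} for connected induced subgraphs. This yields one more
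description of the class.

\begin{corollary}
A graph $G$ is hereditarily connected-domishold if and only if it is chordal and,
for every connected induced subgraph $G'$ of $G$, each geodesic of $G'$ has at most
one internal vertex that is not a cut vertex of $G'$.
\end{corollary}

\begin{remark}
The Diamond Lemma of~\cite{CM} is now a consequence of the theorem. Its hypotheses
make the central edges of the two diamonds disjoint minimal cutsets of size two in a
chordal graph. By $5\Rightarrow2$, such a graph contains a member of $\F$ as an
induced subgraph.
\end{remark}

\section{Proof of Lemma~\ref{lem:geodesic} (Geodesic Lemma)}\label{sec:proof}

The only earlier result used in this section is Lemma~\ref{lem:chordal}.

\begin{restated}[Geodesic Lemma, restated]
In a connected $\F$-free chordal graph $G$, every geodesic has at most one internal
vertex that is not a cut vertex of $G$.
\end{restated}

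\noindent\emph{Proof.} We first show that a geodesic cannot be rerouted in two
places. We then show that it can be rerouted at its second vertex, after a change of
its first vertex, unless the second vertex is a cut vertex.

\begin{claim}\label{cl:one}
If $(p_0,\dots,p_k)$ and $(q_0,\dots,q_k)$ are geodesics with $p_0=q_0$ and
$p_k=q_k$, then $p_h\ne q_h$ for at most one index $h$.
\end{claim}

\begin{proof}
Suppose not, and let $i<j$ be the first two indices at which they differ. Then
$0<i<j<k$, and $p_iq_i$ and $p_jq_j$ are edges by Lemma~\ref{lem:chordal}(b). The
vertex $u=p_{i-1}=q_{i-1}$ is adjacent to both $p_i$ and $q_i$. Also, some
$v\in\{p_{j+1},q_{j+1}\}$ is adjacent to both $p_j$ and $q_j$. Indeed, otherwise
$p_{j+1}$ and $q_{j+1}$ are distinct, hence adjacent by Lemma~\ref{lem:chordal}(b),
and $(p_j,p_{j+1},q_{j+1},q_j)$ is an induced $4$-cycle.

The sets
\[
\{u\},\ \{p_i,q_i\},\ \{p_{i+1}\},\ \dots,\ \{p_{j-1}\},\ \{p_j,q_j\},\ \{v\}
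\]
lie at distances $i-1,i,\dots,j+1$ from $p_0$. So they are disjoint, and no edge
joins two sets that are not consecutive in the list. If $j>i+1$, then their union
induces $H_{j-i-1}$, since $p_h=q_h$ for $i<h<j$. If $j=i+1$, then the $4$-cycle
$(p_i,p_j,q_j,q_i)$ has one or two chords, and the union induces $F_1$ or $F_2$,
respectively. Both outcomes are excluded.
\end{proof}

\begin{claim}\label{cl:two}
Let $(p_0,\dots,p_k)$ be a geodesic such that $k\ge2$ and $p_1$ is not a cut vertex.
Then there is a vertex $x$ such that $(x,p_1,\dots,p_k)$ is a geodesic and some other
geodesic from $x$ to $p_k$ has second vertex different from $p_1$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:chordal}(c), there is a path from $p_0$ to $p_2$ in $G[N(p_1)]$.
Along this path the distance to $p_k$ goes from $k$ to $k-2$, changing by at most one
at each step. So the path has an edge $xq$ with $d(x,p_k)=k$ and $d(q,p_k)=k-1$. Now
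$p_1$ and $q$ are distinct neighbors of $x$, both at distance $k-1$ from $p_k$, which
proves the claim.
\end{proof}

Suppose that some geodesic has two internal vertices that are not cut vertices.
Passing to a subpath, we obtain a geodesic $(p_0,\dots,p_k)$ with $k\ge3$ in which
neither $p_1$ nor $p_{k-1}$ is a cut vertex. Claim~\ref{cl:two} gives two geodesics
from a vertex $x$ to $p_k$ with different second vertices, and by Claim~\ref{cl:one}
they agree elsewhere. So they have the form
\[
(x,p_1,p_2,\dots,p_{k-1},p_k)\quad\text{and}\quad(x,q,p_2,\dots,p_{k-1},p_k),
\qquad\text{where } q\ne p_1.
\]
Apply Claim~\ref{cl:two} to the reverse of the first one. We obtain a neighbor $y$ of
$p_{k-1}$ with $d(x,y)=k$ and a geodesic $R=(x,r_1,\dots,r_{k-1},y)$ with
$r_{k-1}\ne p_{k-1}$. The two walks
\[
(x,p_1,p_2,\dots,p_{k-1},y)\quad\text{and}\quad(x,q,p_2,\dots,p_{k-1},y)
\]
have length $k$, so they are geodesics, and each differs from $R$ at the index
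$k-1\ge2$. By Claim~\ref{cl:one}, each agrees with $R$ at the index $1$. Hence
$p_1=r_1=q$, a contradiction. This proves the Geodesic Lemma.\qed

\begin{thebibliography}{10}

\bibitem{BH}
C.~Benzaken and P.~L. Hammer, Linear separation of dominating sets in graphs,
\emph{Ann. Discrete Math.} 3 (1978), 1--10.

\bibitem{BGM}
E.~Boros, V.~Gurvich, and M.~Milani\v c, Decomposing $1$-Sperner hypergraphs,
arXiv:1510.02438.

\bibitem{BGMgraphs}
E.~Boros, V.~Gurvich, and M.~Milani\v c, Characterizing and decomposing classes of
threshold, split, and bipartite graphs via $1$-Sperner hypergraphs, arXiv:1805.03405.

\bibitem{CN}
G.~J. Chang and G.~L. Nemhauser, The $k$-domination and $k$-stability problems on
sun-free chordal graphs, \emph{SIAM J. Algebraic Discrete Methods} 5 (1984), 332--345.

\bibitem{CMtotal}
N.~Chiarelli and M.~Milani\v c, Total domishold graphs: a generalization of threshold
graphs, with connections to threshold hypergraphs, \emph{Discrete Appl. Math.} 179
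(2014), 1--12; arXiv:1303.0944.

\bibitem{CM}
N.~Chiarelli and M.~Milani\v c, Linear separation of connected dominating sets in
graphs, \emph{Ars Math. Contemp.} 16 (2019), 487--525; arXiv:1610.06539. Statement
numbers and comparisons refer to the arXiv version.

\bibitem{CH}
V.~Chv\'atal and P.~L. Hammer, Aggregation of inequalities in integer programming,
\emph{Ann. Discrete Math.} 1 (1977), 145--162.

\bibitem{Dirac}
G.~A. Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem. Univ. Hamburg} 25 (1961),
71--76.

\bibitem{KLMN}
M.~M. Kant\'e, V.~Limouzy, A.~Mary, and L.~Nourine, On the enumeration of minimal
dominating sets and related notions, \emph{SIAM J. Discrete Math.} 28 (2014),
1916--1929.

\bibitem{KV}
P.~S. Kumar and C.~E. Veni Madhavan, Minimal vertex separators of chordal graphs,
\emph{Discrete Appl. Math.} 89 (1998), 155--168.

\end{thebibliography}
\end{document}
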